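\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Vpd}{V_{\mathit{pd}}}
\newcommand{\Vcor}{V_{\mathit{cor}}}
\newcommand{\Id}{\mathit{Id}}
\DeclareMathOperator{\pa}{pa}

\begin{document}

\title[Singularities of Gaussian conditional independence models]
{Universality of singularities in Gaussian conditional independence models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
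A Gaussian conditional independence model consists of the positive definite
matrices on which prescribed almost-principal minors vanish. Drton and Xiao
determined the smooth models on four variables. We treat any number of
variables. If all conditioning sets have at most one element, smoothness is
characterized by monomial identities that can be checked in polynomial time.
With two elements the models are universal: every set defined by integer
polynomial equations and strict inequalities is isomorphic to the
non-diagonal part of a model, taken modulo rescaling of the variables. It
follows that every real algebraic singularity defined over the rationals
occurs in a representable model, and that deciding smoothness of a model is
polynomial-time equivalent to deciding smoothness of an arbitrary real
algebraic set.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A list of conditional independence (CI) statements is an interpretable way of
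specifying a statistical model, and for the lists given by undirected graphs
or acyclic digraphs the resulting Gaussian model is a smooth manifold. Other
lists produce models with singularities, where the usual asymptotics of the
likelihood ratio test can break down \cite{Drt09}. In this paper we determine
which singularities arise and how hard it is to recognize their presence.

Our notation is that of \cite{DX10}. Consider a Gaussian random vector
$(X_1,\dots,X_m)$ with positive definite covariance matrix $\Sigma$. A
\emph{couple} $ij|C$ consists of a two-element set
$ij\subseteq[m]=\{1,\dots,m\}$ and a set $C\subseteq[m]\setminus ij$.
Juxtaposition denotes union, and $ij|\emptyset$ is shortened to $ij$. The
couple \emph{holds} if $X_i$ and $X_j$ are conditionally independent given
$X_C$. This means that $\det(\Sigma_{iC,jC})=0$ or, equivalently, that
\begin{equation}
\label{eq:ci}
\sigma_{ij}=\Sigma_{i,C}\Sigma_{C,C}^{-1}\Sigma_{C,j};
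\end{equation}
see \cite[\S3.1]{DSS09}. A \emph{relation} $\LL$ is a set of couples, and its
\emph{order} is the largest cardinality of a conditioning set $C$ appearing
in it. The \emph{model} $\Vpd(\LL)$ is the set of positive definite matrices
for which all couples in $\LL$ hold, and $\Vcor(\LL)$ is the subset of
correlation matrices $R=(r_{ij})$. The \emph{completion} of $\LL$ consists of
all couples that hold throughout $\Vpd(\LL)$, and it defines the same model.
A relation is \emph{representable} if it is the set of all couples that hold
for a single positive definite matrix. We call a model representable if it is
defined by such a relation.

A subset of a Euclidean space is \emph{smooth at a point} if it is a
$C^\infty$ submanifold near that point. It is a \emph{smooth manifold} if it
is smooth at each of its points; different connected components may have
different dimensions. Rescaling the variables identifies $\Vpd(\LL)$ with
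$(0,\infty)^m\times\Vcor(\LL)$, and $\Vpd(\LL)$ is a smooth manifold exactly
when $\Vcor(\LL)$ is one \cite[Lemma~3.2]{DX10}. Drton and Xiao posed the
following problem.

\begin{question}[{\cite[Question~1.1]{DX10}}]
\label{q:smooth}
Which relations $\LL$ on $[m]$ define a smooth manifold $\Vpd(\LL)$?
\end{question}

They solved it for $m\le4$ by computer algebra, starting from the 53 classes
of representable relations found in \cite{LM07}. Twelve of these classes are
singular \cite[Theorem~4.1]{DX10}. Already for $m=5$ the corresponding list
of representable relations is posed as a challenge in \cite{BDKS19}. For
general $m$, Boege, Kahle, Kretschmer and R\"ottger \cite{BKKR23} give
sufficient conditions for smoothness when every conditioning set is empty or
maximal.

The work closest to ours is that of Boege \cite{Boe21},
\cite[Chapter~5]{Boe22}, who carried universality theorems in the style of
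Mn\"ev \cite{Mne88} over to Gaussian CI. He encodes the solvability of
polynomial systems in independence and \emph{dependence} constraints, and he
obtains universality up to stable equivalence when signs of minors may be
prescribed. The non-vanishing constraints serve to exclude degenerate
solutions. They are not available in Question~\ref{q:smooth}, where the
degenerate solutions belong to the model and may be singular for reasons
unrelated to the encoded system.

We show that the answer to Question~\ref{q:smooth} changes abruptly between
orders one and two. In order one there is an explicit criterion for every $m$
(Theorem~\ref{thm:one}). In order two, every set $S$ defined by integer
polynomial equations and strict inequalities gives rise to a relation $\LL$
with
\[
\Vcor(\LL)\;\cong\;\{\Id\}\;\sqcup\;\bigl(2^{m-1}\text{ disjoint copies of }S\bigr);
\]
see Theorem~\ref{thm:main}. The identity matrix lies in every model, and the
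copies come from the sign changes $X_i\mapsto-X_i$, which preserve every
model. There are no other solutions and no additional parameters. As a
result, the singularities of representable models are exactly those of real
algebraic sets defined over $\QQ$ (Corollary~\ref{cor:germs}), and
Question~\ref{q:smooth} is polynomial-time equivalent to the smoothness
problem for all such sets (Theorem~\ref{thm:complexity}).

Section~\ref{sec:identity} studies models near the identity matrix and
settles order one. Section~\ref{sec:tools} prepares the algebraic tools for
the universality theorem, which is proved in Section~\ref{sec:two}.
Section~\ref{sec:sing} derives the consequences for singularities, and
Section~\ref{sec:conclusion} comments on small models and on what is left
open.

\section{Smoothness at the identity matrix}
\label{sec:identity}

The identity matrix is a point of every model, and the local geometry there
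is governed by the pairs of indices on which the relation is silent.

\subsection{Free pairs}

Call a pair $ij$ \emph{free} if $\LL$ contains no couple $ij|C$. Let $E$ be
the set of free pairs and $r_E=(r_e:e\in E)$. A \emph{selection} is a subset
$\LL'\subseteq\LL$ that contains exactly one couple for each pair outside
$E$. The dimension count below has a counterpart for double Markovian models
in \cite{BKKR23}.

\begin{proposition}
\label{prop:id}
Let $\LL'$ be a selection from $\LL$. Near $\Id$, the set $\Vcor(\LL')$ is
the graph of an analytic function of $r_E$, and on this graph all other
correlations are $O(\|r_E\|^2)$. The set $\Vcor(\LL)$ is smooth at $\Id$ if
and only if it coincides with $\Vcor(\LL')$ near $\Id$.
\end{proposition}

\begin{proof}
By \eqref{eq:ci}, the couple $ij|C$ is an analytic equation of the form
\begin{equation}
\label{eq:expand}
r_{ij}=\sum_{k\in C}r_{ik}r_{jk}+O(\|R-\Id\|^3).
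\end{equation}
The implicit function theorem gives the first assertion, and with it the
sufficiency in the second.

For necessity, let $e\in E$ and suppose that all off-diagonal entries of $R$
other than $r_e$ vanish. If $ij\ne e$, then $r_{ij}=0$ and one of the vectors
$R_{i,C}$ and $R_{C,j}$ is zero. Hence $R\in\Vcor(\LL)$. The model thus
contains segments of $|E|$ coordinate axes through $\Id$. If it is smooth at
$\Id$, its dimension there is at least $|E|$. Being contained in the
$|E|$-dimensional manifold given by $\LL'$, it contains a neighborhood of
$\Id$ in that manifold.
\end{proof}

\begin{corollary}
\label{cor:triple}
Suppose that $\LL$ contains $ij|C$ and $ij|D$, and that $ik$ and $jk$ are
free for some $k\in C\setminus D$. Then $\Vcor(\LL)$ is not smooth at $\Id$.
\end{corollary}

\begin{proof}
Otherwise \eqref{eq:expand} holds for both $C$ and $D$ on the graph in
Proposition~\ref{prop:id}. The coefficient of $r_{ik}r_{jk}$ in the Taylor
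series of $r_{ij}$ is then both one and zero.
\end{proof}

For $m=4$ the corollary applies to the relations numbered 14, 15, 20, 29, 30,
32, 36, 37, 46 and 51 in \cite[Table~A.1]{DX10}. These are ten of the twelve
singular classes. The other two are their own selections and hence are smooth
at $\Id$.

\subsection{Relations of order one}

Let $\LL$ have order at most one, so that its equations are of the forms
$r_{ij}=0$ and $r_{ij}=r_{ik}r_{jk}$. Fix a selection $\LL'$. We assign to
each pair $ij$ an expression $\mu_{ij}$ that is zero or a monomial in $r_E$.
Begin with $\mu_e=r_e$ for $e\in E$. As long as there is a couple
$ij|k\in\LL'$ for which $\mu_{ik}$ and $\mu_{jk}$ are defined but $\mu_{ij}$
is not, put $\mu_{ij}=\mu_{ik}\mu_{jk}$. When this process stops, put
$\mu_{ij}=0$ for all remaining pairs.

\begin{theorem}
\label{thm:one}
For a relation $\LL$ of order at most one, the following are equivalent:
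\begin{enumerate}
\item[(i)] $\Vcor(\LL)$ is a smooth manifold;
\item[(ii)] $\Vcor(\LL)$ is smooth at $\Id$;
\item[(iii)] $\mu_{ij}=0$ for all $ij|\emptyset\in\LL$, and
$\mu_{ij}=\mu_{ik}\mu_{jk}$ for all $ij|k\in\LL$.
\end{enumerate}
Condition {\rm(iii)} can be checked in time polynomial in $m$.
\end{theorem}

\begin{proof}
We claim that $\Vcor(\LL')$ is the set of positive definite correlation
matrices with $r_{ij}=\mu_{ij}(r_E)$ for all $ij$. Let $Z$ be the set of
pairs with $\mu_{ij}=0$. The selected couple of a pair $ij\in Z$ is either
$ij|\emptyset$, or $ij|k$ with at least one of $ik$ and $jk$ in $Z$.
Therefore the $\mu_{ij}$ satisfy all equations of $\LL'$ identically.

Conversely, let $R\in\Vcor(\LL')$. Induction along the process gives
$r_{ij}=\mu_{ij}(r_E)$ for $ij\notin Z$. If $Z\ne\emptyset$, choose $ij\in Z$
with $|r_{ij}|$ maximal. Either its selected couple states that $r_{ij}=0$,
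or it is $ij|k$ with, say, $ik\in Z$. In the latter case
$|r_{ij}|=|r_{ik}r_{jk}|\le|r_{ij}||r_{jk}|$, and $|r_{jk}|<1$ again forces
$r_{ij}=0$; compare \cite[Example~3.1]{DX10}. This proves the claim.

Thus $\Vcor(\LL')$ is an open subset of the graph of a polynomial map. Under
(iii) it equals $\Vcor(\LL)$, which gives (i), and (i) implies (ii). Under
(ii), Proposition~\ref{prop:id} shows that the equations in (iii) hold for
all small $r_E$, and hence identically. Finally, the degrees of the monomials
are at most $2^{m^2}$, so their exponent vectors can be computed and compared
in polynomial time.
\end{proof}

\begin{example}
For $\LL=\{13|2,\,14|3,\,16|5,\,14|6\}$, condition (iii) demands the false
identity $r_{12}r_{23}r_{34}=r_{15}r_{56}r_{46}$. The model is singular,
although Corollary~\ref{cor:triple} does not apply.
\end{example}

\begin{remark}
\label{rem:sharp}
If $\LL$ has order at most one and $\Id$ is an isolated point of
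$\Vcor(\LL)$, then $\Vcor(\LL)=\{\Id\}$. Indeed, a free pair would contribute
a segment through $\Id$, so $E=\emptyset$ and all $\mu_{ij}$ vanish.
\end{remark}

\section{Algebraic preparations}
\label{sec:tools}

We reduce polynomial systems to four kinds of equations, and we introduce a
graphical model inside which these equations will be realized.

\subsection{Primary sets and elementary systems}

A \emph{primary set} is a set of the form
\begin{equation}
\label{eq:primary}
S=\{\xi\in\RR^n: f_1(\xi)=\dots=f_a(\xi)=0,\ g_1(\xi)>0,\dots,g_b(\xi)>0\},
\end{equation}
where the polynomials have integer coefficients. We take the polynomials to
be given by a straight-line program, that is, a list of additions,
subtractions and multiplications starting from $1,\xi_1,\dots,\xi_n$. The
\emph{size} of the description is $n+a+b$ plus the length of the program. A
list of monomials and coefficients can be converted to this format in
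polynomial time.

A \emph{Nash map} is a real analytic map with semialgebraic graph, defined on
an open set \cite{BCR98}. An \emph{isomorphism} of semialgebraic sets is a
bijection $\varphi$ such that $\varphi$ and $\varphi^{-1}$ are restrictions
of Nash maps. If the source is smooth at a point, then near that point
$\varphi$ is an immersion and a homeomorphism onto a neighborhood in the
target. Isomorphisms therefore match smooth points with smooth points.

\begin{remark}
Real algebraic coefficients in \eqref{eq:primary} give nothing new up to
isomorphism. One writes them as rational polynomials in a primitive element
$\theta$, treats $\theta$ as a variable, and fixes its value by its minimal
polynomial and two strict inequalities.
\end{remark}

An \emph{elementary system} is a list of equations
\begin{equation}
\label{eq:elementary}
x=1,\qquad x=y,\qquad x+y=z,\qquad \frac1x+\frac1y=\frac1z
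\end{equation}
in variables that range over $(0,\infty)$, the variables within each equation
being distinct. The idea of recovering multiplication from addition and
inversion is taken from \cite{AAM22}.

\begin{lemma}
\label{lem:normal}
Given a primary set $S$ with a description of size $N$, one can construct in
polynomial time an elementary system with $O(N)$ variables and equations
whose solution set is $\psi(S)$. Here $\psi$ is a polynomial map on $\RR^n$
that has integer coefficients and a linear left inverse.
\end{lemma}

\begin{proof}
We first describe steps that adjoin a bounded number of variables and
equations. In each of them every positive solution extends uniquely, and the
new variables are integer polynomials in the old ones. The constant $1$,
copies and sums are obtained directly, with $x+x$ formed after copying $x$.
To square $x$, form $v=x+1$ and adjoin $y$ and $z$ with
\[
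\frac1v+\frac1y=\frac1x,\qquad x+z=y.
\]
Then $y=x^2+x$ and $z=x^2$. To multiply $x$ and $y$, form $P=(x+y)^2$ and
$Q=x^2+y^2$, and adjoin $z,z',v$ with $z=z'$, $z+z'=v$ and $Q+v=P$. Then
$z=xy$.

Now start with positive variables $x_i,y_i$ for $i\le n$, and put
$\xi_i=x_i-y_i$. Say that a pair of variables $(P,Q)$ stores a polynomial $h$
if $P-Q=h(\xi)$ on all solutions. The constant $1$ is stored in $(2,1)$. If
$(P,Q)$ and $(P',Q')$ store $h$ and $h'$, then $h+h'$, $h-h'$ and $hh'$ are
stored in
\[
(P+P',\,Q+Q'),\qquad(P+Q',\,Q+P'),\qquad(PP'+QQ',\,PQ'+QP').
\]
For each $i$, store $1+\xi_i^2$ in a pair $(P,Q)$ and impose $Q+y_i=P$. This
forces $y_i=1+\xi_i^2$ and $x_i=1+\xi_i+\xi_i^2$. Both expressions are
positive on $\RR$, so the solutions are now polynomially parametrized by
$\xi\in\RR^n$. Finally, store each $f_j$ in a pair $(P,Q)$ and impose $P=Q$,
and store each $g_j$ in a pair $(P,Q)$ and impose $Q+z=P$ with a new variable
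$z$. The left inverse is given by the differences $x_i-y_i$.
\end{proof}

\subsection{A graphical model with three roots}

Call the indices $1,2,3$ \emph{roots} and the indices $4,\dots,m$
\emph{children}. Each child $k$ is assigned a set $\pa(k)$ of two roots, its
\emph{parents}. Consider the relation of order two
\[
\LL_0=\{12,13,23\}\cup\{\,kj|\pa(k)\;:\;k\text{ a child},\ j\in[m]\setminus(k\cup\pa(k))\,\}.
\]
Let $\lambda=(\lambda_k)$ be a family of vectors in $\RR^3$, indexed by the
children, with $\lambda_{kp}=0$ for $p\notin\pa(k)$. Write $R(\lambda)$ for
the correlation matrix of the random vector defined by
\begin{equation}
\label{eq:sem}
X_k=\lambda_{k1}X_1+\lambda_{k2}X_2+\lambda_{k3}X_3+\varepsilon_k,\qquad k\ge4,
\end{equation}
where $X_1,X_2,X_3$ and the $\varepsilon_k$ are independent standard normal
variables. Three distinguished variables also serve as a coordinate frame in
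\cite{Boe21}.

\begin{lemma}
\label{lem:dag}
The map $\lambda\mapsto R(\lambda)$ is an isomorphism from $\RR^{2(m-3)}$
onto $\Vcor(\LL_0)$. Moreover, let $\{p,q,o\}=\{1,2,3\}$ and $\pa(k)=pq$.
\begin{enumerate}
\item[(i)] If $A\not\ni k$ is a set of children with parents $pq$, then
$kp|A$ holds for $R(\lambda)$ if and only if
\begin{equation}
\label{eq:plane}
\lambda_{kp}\Bigl(1+\sum_{l\in A}\lambda_{lq}^2\Bigr)
=\lambda_{kq}\sum_{l\in A}\lambda_{lp}\lambda_{lq}.
\end{equation}
\item[(ii)] If $\pa(l)=po$ and $\pa(l')=qo$, then $kp|ll'$ holds for
$R(\lambda)$ if and only if
\begin{equation}
\label{eq:space}
\lambda_{kp}(M_{qq}M_{oo}-M_{qo}^2)+\lambda_{kq}M_{po}M_{qo}=0,
\end{equation}
where $M=\Id+\lambda_l\lambda_l^T+\lambda_{l'}\lambda_{l'}^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The couples in $\LL_0$ hold under \eqref{eq:sem}. Conversely, let $Y$ be a
centered Gaussian vector with covariance matrix $R\in\Vcor(\LL_0)$. For a
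child $k$, the residual $Y_k-\sum_{p\in\pa(k)}r_{kp}Y_p$ has variance
$v_k=1-\sum_{p\in\pa(k)}r_{kp}^2>0$ and is uncorrelated with every $Y_j$,
$j\ne k$. Hence the residuals and the roots are mutually independent.
Dividing $Y_k$ by $\sqrt{v_k}$ gives \eqref{eq:sem} with
$\lambda_{kp}=r_{kp}/\sqrt{v_k}$. This formula is a Nash inverse of
$\lambda\mapsto R(\lambda)$.

For any set $A$ of children, the conditional concentration matrix of
$(X_1,X_2,X_3)$ given $X_A$ is $M=\Id+\sum_{l\in A}\lambda_l\lambda_l^T$, as
one reads off from the joint density. For $k\notin A$, the conditional
covariance of $X_p$ and $X_k$ given $X_A$ is therefore $(M^{-1}\lambda_k)_p$.
Cramer's rule gives \eqref{eq:plane} in case (i), where $M$ is block
diagonal, and \eqref{eq:space} in case (ii), where $M_{pq}=0$.
\end{proof}

\section{Relations of order two}
\label{sec:two}

Let $\mathcal{D}_m$ be the set of the $2^{m-1}$ diagonal $m\times m$ matrices
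with diagonal entries $\pm1$ and first entry $1$. This section is devoted to
our main result. By Remark~\ref{rem:sharp}, the order two in its statement
cannot be lowered for any non-empty $S$.

\begin{theorem}
\label{thm:main}
Let $S$ be a primary set with a description of size $N$. One can construct in
polynomial time a relation $\LL$ of order two on $m=O(N)$ indices such that
\begin{equation}
\label{eq:main}
\Vcor(\LL)=\{\Id\}\;\sqcup\bigsqcup_{D\in\mathcal{D}_m}D\,\Phi(S)\,D,
\end{equation}
where $\Phi$ is an isomorphism of $S$ onto its image. Each set in this
disjoint union is open and closed in $\Vcor(\LL)$.
\end{theorem}

We add couples to $\LL_0$ and work in the coordinates $\lambda$. Each vector
$\lambda_k$ has two unknown entries and will be subject to at least two
homogeneous linear equations, whose coefficients depend on other children. At
a degenerate solution these equations are independent and force
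$\lambda_k=0$. At all other solutions they are dependent and leave room for
arithmetic. A drop in rank of this kind is what creates the extra component
of the model $\{12,\,23|14,\,24|3\}$ found in \cite[\S4.1]{DX10}.

\subsection{Registers and gates}

Fix two roots $p<q$, and let $e_1,e_2,e_3$ be the standard basis of $\RR^3$.

\begin{definition}
\label{def:network}
A \emph{network} on $pq$ is a set of children with parents $pq$, divided into
\emph{registers of type $(p,q)$}, \emph{registers of type $(q,p)$} and
\emph{gates}. A register $u$ of type $(p,q)$ and a register $u'$ of type
$(q,p)$ are distinguished as \emph{units}. Each gate $w$ has two non-empty
families $\mathcal{A}_w$ and $\mathcal{B}_w$. The members of $\mathcal{A}_w$
are sets of one or two registers of type $(p,q)$, and those of
$\mathcal{B}_w$ are sets of one or two registers of type $(q,p)$. The couples
of the network are
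\begin{align}
\label{eq:reg}
&kq|u'\ \text{ for all $k$ of type $(p,q)$},\qquad
 kp|u\ \text{ for all $k$ of type $(q,p)$},\\
\label{eq:gate}
&uq|w,\quad wp|A,\quad wq|B\qquad
 \text{for all gates $w$, $A\in\mathcal{A}_w$ and $B\in\mathcal{B}_w$}.
\end{align}
\end{definition}

In the next lemma each register $k$ receives a \emph{value} $s_k$, and we
write $s(A)=\sum_{k\in A}s_k$. The signs $\pm$ can be chosen independently
for each child.

\begin{lemma}
\label{lem:network}
The couples of a network hold if and only if the network is in one of the
following two states.
\begin{enumerate}
\item[(off)] Registers of type $(p,q)$ have $\lambda_{kq}=0$, registers of
type $(q,p)$ have $\lambda_{kp}=0$, and gates have $\lambda_w=0$.
\item[(on)] There are real numbers $\alpha,\beta$ with
$\kappa=\alpha\beta\in(0,1)$, and values $s_k\ge0$ with $s_u=s_{u'}=1$, such
that the registers of types $(p,q)$ and $(q,p)$ have, respectively,
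\[
\lambda_k=\pm\sqrt{\frac{\beta s_k}{\alpha(1-\kappa)}}\,(e_p+\alpha e_q),\qquad
\lambda_k=\pm\sqrt{\frac{\alpha s_k}{\beta(1-\kappa)}}\,(\beta e_p+e_q).
\]
For each gate $w$ there are $s,t>1$ such that $s(A)=s$ for all
$A\in\mathcal{A}_w$, $s(B)=t$ for all $B\in\mathcal{B}_w$, and
\[
(s-1)(t-1)=\frac1\kappa,\qquad
\lambda_w=\pm\sqrt{\frac{\kappa s}{1-\kappa}}
\Bigl(e_p+\frac{1-\kappa+\kappa s}{\beta s}\,e_q\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the couples hold, and put
\[
\alpha=\frac{\lambda_{u'p}\lambda_{u'q}}{1+\lambda_{u'p}^2},\qquad
\beta=\frac{\lambda_{up}\lambda_{uq}}{1+\lambda_{uq}^2}.
\]
By \eqref{eq:plane}, the couples \eqref{eq:reg} state that
$\lambda_{kq}=\alpha\lambda_{kp}$ for type $(p,q)$ and
$\lambda_{kp}=\beta\lambda_{kq}$ for type $(q,p)$. In particular
$\lambda_u=x(e_p+\alpha e_q)$ and $\lambda_{u'}=y(\beta e_p+e_q)$ for some
real $x,y$. The definitions of $\beta$ and $\alpha$ become
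\begin{equation}
\label{eq:units}
\beta(1+\alpha^2x^2)=\alpha x^2,\qquad \alpha(1+\beta^2y^2)=\beta y^2.
\end{equation}
Thus $\alpha=0$ if and only if $\beta=0$. If both vanish, then
$\lambda_{kp}\lambda_{kq}=0$ for every register $k$, and the couples $wp|A$
and $wq|B$ give $\lambda_{wp}=\lambda_{wq}=0$. The network is off.

Now let $\kappa=\alpha\beta\ne0$. By \eqref{eq:units},
$\kappa=\alpha^2x^2/(1+\alpha^2x^2)$ lies in $(0,1)$, and
\[
x^2=\frac{\beta}{\alpha(1-\kappa)},\qquad y^2=\frac{\alpha}{\beta(1-\kappa)}.
\]
The vector of each register is a multiple of the non-zero vector of the unit
of its type. Defining $s_k$ as the square of the multiplier gives the stated
formulas for registers.

Let $w$ be a gate, $A\in\mathcal{A}_w$ and $B\in\mathcal{B}_w$, and put
$s=s(A)$ and $t=s(B)$. Then $\sum_{l\in A}\lambda_{lq}^2=\kappa s/(1-\kappa)$
and $\sum_{l\in A}\lambda_{lp}\lambda_{lq}=\beta s/(1-\kappa)$, and there are
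symmetric formulas for $B$. By \eqref{eq:plane}, the three couples in
\eqref{eq:gate} read
\begin{align}
\label{eq:g1}
\alpha(1+\lambda_{wp}^2)&=\lambda_{wp}\lambda_{wq},\\
\label{eq:g2}
(1-\kappa+\kappa s)\lambda_{wp}&=\beta s\,\lambda_{wq},\\
\label{eq:g3}
(1-\kappa+\kappa t)\lambda_{wq}&=\alpha t\,\lambda_{wp}.
\end{align}
Equation \eqref{eq:g1} forces $\lambda_{wp}\lambda_{wq}\ne0$, and then
$s,t>0$. By \eqref{eq:g2},
\begin{equation}
\label{eq:slope}
\frac{\lambda_{wq}}{\lambda_{wp}}=\alpha+\frac{1-\kappa}{\beta s}.
\end{equation}
Hence $\lambda_w$ determines $s$, which is therefore the same for all
$A\in\mathcal{A}_w$. Likewise $t$ does not depend on $B$. Multiplying
\eqref{eq:g2} and \eqref{eq:g3} gives
$(1-\kappa+\kappa s)(1-\kappa+\kappa t)=\kappa st$, which simplifies to
$(s-1)(t-1)=1/\kappa$. Since $s,t>0$ and $1/\kappa>1$, both $s$ and $t$
exceed one. Substituting \eqref{eq:slope} into \eqref{eq:g1} yields
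$\lambda_{wp}^2=\kappa s/(1-\kappa)$. The network is on.

Conversely, in the off state both sides of \eqref{eq:plane} vanish for every
couple of the network. In the on state the stated formulas satisfy
\eqref{eq:units}, and hence \eqref{eq:reg}, as well as
\eqref{eq:g1}--\eqref{eq:g3}.
\end{proof}

All our gates are created by two kinds of \emph{instructions}. Their effect
on a network that is on can be read off from Lemma~\ref{lem:network}.

\begin{enumerate}
\item[(a)] An \emph{inversion} of a register $a$ of type $(p,q)$ and a
register $b$ of type $(q,p)$ adds a gate with the families $\{\{a\}\}$ and
$\{\{b\}\}$. It imposes $s_a,s_b>1$ and $(s_a-1)(s_b-1)=1/\kappa$.
\item[(b)] A \emph{comparison} applies to two sets $A,A'$ of one or two
registers, all of the same type. It adds an auxiliary register $b$ of the
other type and a gate with the families $\{A,A'\}$ and $\{\{b\}\}$. It
imposes $s(A)=s(A')>1$, and the auxiliary value is determined as
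$s_b=1+1/(\kappa(s(A)-1))$.
\end{enumerate}
In both cases the vector of the gate is determined up to sign. Auxiliary
registers are not used in any other instruction.

\subsection{Calibration}

We next remove the freedom in $\alpha$ and $\beta$. A \emph{calibrated
network} contains, besides the units, registers $c_1,\dots,c_{24}$ of type
$(p,q)$ and $c_1',\dots,c_{24}'$ of type $(q,p)$, called \emph{constants}.
For $j=1,\dots,23$ it contains the comparisons of $\{c_j,u\}$ with
$\{c_{j+1}\}$ and of $\{c_j',u'\}$ with $\{c_{j+1}'\}$. It also contains the
inversion of $c_3$ and $c_3'$, whose gate we call $w_0$. It may contain
further registers and instructions. Its couples are those of
Definition~\ref{def:network} together with
\begin{equation}
\label{eq:calib}
u'p|c_1,\qquad uq|c_1',\qquad u'p|w_0.
\end{equation}

\begin{lemma}
\label{lem:calib}
Suppose that such a network is on. Then the couples \eqref{eq:calib} hold if
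and only if $s_{c_j}=s_{c_j'}=j$ for all $j$ and $\alpha=\beta=\eta/2$ for a
sign $\eta\in\{\pm1\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:plane}, the first couple reads
$1-\kappa+\kappa s_{c_1}=s_{c_1}$, that is, $s_{c_1}=1$. Similarly the second
is equivalent to $s_{c_1'}=1$. Assume these two. The comparisons give
$s_{c_j}=s_{c_j'}=j$, and the inversion gives $\kappa=1/4$. By
Lemma~\ref{lem:network}, $\lambda_{w_0}=\pm(e_p+e_q/(2\beta))$. The third
couple therefore reads
\[
\beta\Bigl(1+\frac1{4\beta^2}\Bigr)=\frac1{2\beta},
\]
that is, $\beta^2=1/4$. As $\alpha\beta=1/4$, this is equivalent to
$\alpha=\beta=\pm1/2$.
\end{proof}

The numbers in Lemma~\ref{lem:calib} do satisfy the conditions imposed by the
instructions used for calibration. Write $\eta_{pq}=\eta_{qp}$ for the sign.
When a calibrated network is on and \eqref{eq:calib} holds, the formulas of
Lemma~\ref{lem:network} take the form
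\begin{equation}
\label{eq:vectors}
\lambda_k=\pm\sqrt{\frac{s_k}3}\,(2e_p+\eta_{pq}e_q),\qquad
\lambda_w=\pm\sqrt{\frac s3}\Bigl(e_p+\eta_{pq}\frac{s+3}{2s}\,e_q\Bigr).
\end{equation}
The first formula is valid for a register $k$ of type $(p,q)$ whether $p<q$
or $p>q$. The second is for a gate $w$ and $p<q$.

\subsection{Coupling three networks}

A network that is off still has one free coordinate for each register. We use
the third root to eliminate these coordinates. Let the children form three
calibrated networks, one on each of the pairs $12$, $13$ and $23$. For every
ordering $(p,q,o)$ of the roots and every register $k$ of type $(p,q)$,
including units, constants and auxiliary registers, impose the couple
\begin{equation}
\label{eq:link}
kp|ll',
\end{equation}
where $l$ is the 24th constant of type $(p,o)$ and $l'$ is the 9th constant
of type $(o,q)$.

\begin{proposition}
\label{prop:link}
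Suppose that the couples of the three calibrated networks hold. Then the
couples \eqref{eq:link} hold if and only if either $\lambda=0$, or all three
networks are on and $\eta_{12}\eta_{13}\eta_{23}=-1$.
\end{proposition}

\begin{proof}
We use \eqref{eq:space}. The coefficient of $\lambda_{kp}$ there is a
principal minor of a positive definite matrix and is thus positive. If the
network on $po$ or the one on $qo$ is off, then
$M_{po}M_{qo}=\lambda_{lp}\lambda_{lo}\lambda_{l'q}\lambda_{l'o}=0$, and
\eqref{eq:link} states that $\lambda_{kp}=0$. This fails for the unit of type
$(p,q)$ if the network on $pq$ is on. So \eqref{eq:link} forces the three
networks into the same state. If all are off, it states that the remaining
coordinate of every register vanishes, which means that $\lambda=0$.

If all are on, then $\lambda_l=\pm\sqrt8\,(2e_p+\eta_{po}e_o)$ and
$\lambda_{l'}=\pm\sqrt3\,(2e_o+\eta_{qo}e_q)$ by \eqref{eq:vectors}. Hence
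\[
M_{qq}=4,\qquad M_{oo}=21,\qquad M_{qo}=6\eta_{qo},\qquad M_{po}=16\eta_{po},
\]
and the left-hand side of \eqref{eq:space} equals
\[
48\lambda_{kp}+96\,\eta_{po}\eta_{qo}\lambda_{kq}
=\pm96\sqrt{s_k/3}\;(1+\eta_{12}\eta_{13}\eta_{23}).
\]
As the units have value one, this vanishes for all registers exactly when the
product of the signs is $-1$.
\end{proof}

\subsection{Encoding a primary set}

It remains to translate the equations \eqref{eq:elementary} into
instructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the elementary system and the map $\psi$ from Lemma~\ref{lem:normal}.
Start with three calibrated networks that contain only what calibration
requires. For each variable $x$ of the system, add to the network on $12$ a
register $a_x$ of type $(1,2)$, a register $b_x$ of type $(2,1)$, and their
inversion. For each equation of the system, add to this network a comparison
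according to the following table.
\[
\begin{array}{c|cc}
\text{equation}&A&A'\\ \hline
x=1&\{a_x\}&\{c_2\}\\
x=y&\{a_x\}&\{a_y\}\\
x+y=z&\{a_x,a_y\}&\{a_z,u\}\\
1/x+1/y=1/z&\{b_x,b_y\}&\{b_z,u'\}
\end{array}
\]
Let $\LL$ consist of $\LL_0$, the couples of the three resulting calibrated
networks, and the couples \eqref{eq:link}. This relation has order two,
involves $m=O(N)$ indices, and is computable in polynomial time.

By Lemma~\ref{lem:dag} and Proposition~\ref{prop:link}, the matrices in
$\Vcor(\LL)\setminus\{\Id\}$ are the $R(\lambda)$ for which all networks are
on, with parameters as in Lemma~\ref{lem:calib} and
$\eta_{12}\eta_{13}\eta_{23}=-1$. Since $\kappa=1/4$, the inversion of $a_x$
and $b_x$ says precisely that
\[
s_{a_x}=1+x,\qquad s_{b_x}=1+4/x
\]
for a number $x>0$. Each comparison in the table is then equivalent to the
equation in its row, the condition $s(A)>1$ being automatic. So the possible
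assignments of values to the registers correspond bijectively to the
solutions $\psi(\xi)$, $\xi\in S$. Each value $s_k$, and the number $s$ of
each gate, is a rational function of $\xi$ over $\QQ$ that is defined and at
least one on $S$.

By \eqref{eq:vectors}, the numbers $|\lambda_{kp}|$ for children $k$ and
$p\in\pa(k)$ are non-zero and depend only on $\xi$. Their signs are
determined by one of the four choices of $(\eta_{12},\eta_{13},\eta_{23})$
and by one free sign for each child. This gives $4\cdot2^{m-3}=2^{m-1}$ sign
patterns. Let $\lambda(\xi)$ be the solution with all $\eta_{pq}=-1$ and all
signs $\pm$ in \eqref{eq:vectors} positive, and put
$\Phi(\xi)=R(\lambda(\xi))$. The same formulas define a Nash map on the open
set where the rational functions above are defined and positive. The inverse
of $\Phi$ also extends to a Nash map: recover $\lambda$ by
Lemma~\ref{lem:dag}, then each variable as $x=3\lambda_{a_x2}^2-1$, and then
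$\xi$ by the left inverse of $\psi$. Thus $\Phi$ is an isomorphism onto its
image.

If $D\in\mathcal{D}_m$ has diagonal $(\delta_i)$, then $R\mapsto DRD$ replaces
$\lambda_{kp}$ by $\delta_k\delta_p\lambda_{kp}$. The graph joining children
to their parents is connected, so the group $\mathcal{D}_m$ acts freely on
the $2^{m-1}$ sign patterns, and hence transitively. This proves
\eqref{eq:main}. Each set $D\Phi(S)D$ is cut out of $\Vcor(\LL)$ by strict
sign conditions on the $r_{kp}$. Moreover, the unit $u$ of type $(1,2)$ has
$r_{1u}^2=1/2$ on all of these sets, so $\Id$ is isolated. The finitely many
sets in \eqref{eq:main} are therefore open in $\Vcor(\LL)$, and thus also
closed.
\end{proof}

\section{Singularities of representable models}
\label{sec:sing}

The classification in \cite[Theorem~4.1]{DX10} concerns representable
relations. We show that representability places no restriction on the
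singularities, and then return to Question~\ref{q:smooth}.

\subsection{Representability}

We begin with irreducible sets and then reduce the general case to them.

\begin{proposition}
\label{prop:repr}
If the ideal of polynomials in $\QQ[\xi]$ that vanish on $S$ is prime, then
the model constructed in Theorem~\ref{thm:main} is representable.
\end{proposition}

\begin{proof}
By \eqref{eq:vectors}, every child has $\lambda_k(\xi)=\sqrt{\rho_k}\,d_k$,
where $\rho_k>0$ and the entries of $d_k$ are rational functions of $\xi$
over $\QQ$. Divide $X_k$ in \eqref{eq:sem} by $\sqrt{\rho_k}$. The resulting
covariance matrix $\Sigma(\xi)$ satisfies the same couples as $\Phi(\xi)$,
and its entries are rational functions over $\QQ$ whose denominators have no
zero on $S$. Consider the almost-principal minors of $\Sigma(\xi)$ that do
not vanish identically on $S$. By primality, the product of their numerators
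is non-zero at some $\xi_0\in S$. Every couple that holds for $\Phi(\xi_0)$
thus holds on $\Phi(S)$ and, by \eqref{eq:main}, on the whole model. So
$\Phi(\xi_0)$ represents the completion of $\LL$.
\end{proof}

\begin{theorem}
\label{thm:repr}
Let $S$ be as in \eqref{eq:primary}, and suppose that the open set
$U=\{\xi\in\RR^n:g_1(\xi)>0,\dots,g_b(\xi)>0\}$ is non-empty. One can
construct in polynomial time a relation $\LL$ of order two whose model is
representable and for which $\Vcor(\LL)$ is a disjoint union of the following
open and closed subsets: the point $\Id$, $2^{m-1}$ sets isomorphic to $S$,
and $2^{m-1}$ smooth manifolds isomorphic to $U\times\RR$.
\end{theorem}

\begin{proof}
Let $F=f_1^2+\dots+f_a^2$ and $h=y^2+F(\xi)-z^2(z-1)$, and consider the
primary set
\[
W=\{(\xi,y,z)\in U\times\RR^2:h=0\}.
\]
On $W$ we have $z^2(z-1)\ge0$, so $z=0$ or $z\ge1$. The part with $z=0$ is
$S\times\{(0,0)\}$. The function $z^2(z-1)$ has positive derivative on
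$[1,\infty)$ and maps this interval onto $[0,\infty)$. Hence the part with
$z\ge1$ is the graph of a Nash function of $(\xi,y)\in U\times\RR$.

The polynomial $h$ is irreducible, because $z^2(z-1)-F$ has odd degree in $z$
and so is not a square. Let $G$ be a polynomial over $\QQ$ that vanishes on
$W$, and write $G\equiv G_0(\xi,z)+G_1(\xi,z)y$ modulo $h$. Over each point
of the non-empty open set $\{(\xi,z):\xi\in U,\ z^2(z-1)>F(\xi)\}$ lie two
points of $W$, with opposite non-zero values of $y$. Therefore $G_0=G_1=0$.
The vanishing ideal of $W$ is thus the prime ideal $\langle h\rangle$. Now
apply Theorem~\ref{thm:main} and Proposition~\ref{prop:repr} to $W$.
\end{proof}

Two germs of semialgebraic sets are called isomorphic if there is an
isomorphism between neighborhoods of their base points that matches these
points.

\begin{corollary}
\label{cor:germs}
Up to isomorphism, the following three classes of germs coincide:
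\begin{enumerate}
\item[(i)] germs of real algebraic sets defined over $\QQ$, at arbitrary
real points;
\item[(ii)] germs of the sets $\Vcor(\LL)$;
\item[(iii)] germs of the sets $\Vcor(\LL)$ for which $\LL$ has order two and
the model is representable.
\end{enumerate}
\end{corollary}

\begin{proof}
Class (iii) is contained in (ii). Each $\Vcor(\LL)$ is open in a real
algebraic set defined over $\QQ$, so (ii) is contained in (i).
Theorem~\ref{thm:repr} with $U=\RR^n$ shows that (i) is contained in (iii).
\end{proof}

\begin{example}
The curve $y^2=x^3$ yields a representable model with cusps, at which the
tangent cone of $\Vcor(\LL)$ is a half-line. For $k\ge1$, the curve
$y^3=x^{3k+1}$ yields a representable model for which $\Vcor(\LL)$ is a $C^k$
manifold but not a $C^{k+1}$ manifold.
\end{example}

\subsection{The smoothness problem}

In the following decision problems, a relation is given by listing its
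indices and its couples, and reductions are polynomial-time many-one
reductions. The class $\forall\RR$ consists of the problems that reduce to
deciding whether a system of integer polynomial equations has no real
solution. It contains coNP; see \cite{SCM24}.

\begin{theorem}
\label{thm:complexity}
The following problems reduce to one another and are $\forall\RR$-hard:
\begin{enumerate}
\item[(i)] decide whether the real zero set of given integer polynomials is a
smooth manifold;
\item[(ii)] decide whether $\Vpd(\LL)$ is a smooth manifold for a given
relation $\LL$;
\item[(iii)] decide this for a relation of order two whose model is promised
to be representable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:repr} with $U=\RR^n$ reduces (i) to (iii), which is a
special case of (ii). To reduce (ii) to (i), take as unknowns a symmetric
matrix $R$ with unit diagonal, a lower triangular matrix $T$, and a vector
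$\gamma\in\RR^C$ for each couple $ij|C\in\LL$. Impose
\begin{equation}
\label{eq:lift}
R=TT^T,\qquad T_{kk}>0\quad(k\in[m]),\qquad
R_{C,C}\gamma=R_{C,j},\qquad r_{ij}=R_{i,C}\gamma.
\end{equation}
The Cholesky factor $T$ and the vectors $\gamma$ are Nash functions of a
positive definite $R$. So \eqref{eq:lift} is a description of polynomial size
of a primary set isomorphic to $\Vcor(\LL)$. Replace each inequality
$T_{kk}>0$ by an equation $T_{kk}y_k^2=1$ with a new unknown $y_k$. The
resulting algebraic set consists of $2^m$ open and closed copies of
$\Vcor(\LL)$, which completes the reduction.

For hardness, let $Z$ be a real algebraic set and
$Z'=Z\times\{(x,y):xy=0\}$. If $Z$ is empty, then $Z'$ is vacuously smooth.
If $\zeta\in Z$ and $Z'$ were smooth at $(\zeta,0,0)$, then its tangent space
would contain the $x$- and $y$-directions, and hence their sum. But no curve
in $Z'$ has this velocity. Thus $Z'$ is a smooth manifold if and only if $Z$
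is empty.
\end{proof}

\begin{remark}
Hardness for relations of order two persists if manifolds are required to be
connected or of pure dimension. Indeed, Theorem~\ref{thm:main} applied to
$Z'$ produces either the model $\{\Id\}$ or a model with a singular point.
\end{remark}

Boege \cite{Boe21} proved that deciding the validity of Gaussian inference
rules with a disjunction of conclusions is $\forall\RR$-complete. Our
construction extends this to CI implications in the strict sense of
\cite[Definition~2.2]{DX10}.

\begin{corollary}
It is $\forall\RR$-complete to decide, for a relation $\LL$ of order two and
a single pair $ij$, whether $\sigma_{ij}=0$ for all $\Sigma\in\Vpd(\LL)$.
\end{corollary}

\begin{proof}
For membership, add the equation $r_{ij}y=1$ to the algebraic set constructed
from \eqref{eq:lift}. For hardness, note that in Theorem~\ref{thm:main} the
entry $r_{1u}$ vanishes on the whole model if and only if $S$ is empty.
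\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Whether smoothness at the identity matrix implies smoothness everywhere was
asked in \cite[Question~7.11]{DSS09}, and two counterexamples of order two
were given in \cite{DX10}. By Theorem~\ref{thm:one}, no counterexample has
smaller order. By Theorem~\ref{thm:main}, a model of order two that is smooth
at the identity can have any of the singularities in
Corollary~\ref{cor:germs} elsewhere.

Our models are disconnected whenever $S\ne\emptyset$, and they use several
hundred variables. Disconnectedness itself occurs much earlier. With indices
modulo $5$, consider the ten couples
\[
\{i-2,i+2\}\,|\,i,\qquad \{i-1,i+1\}\,|\,\{i-2,i+2\}.
\]
No pair is free, so $\Id$ is isolated by Proposition~\ref{prop:id}. For a
circulant matrix with $r_{i,i+1}=a$ and $r_{i,i+2}=b$, the equations reduce
to $a=b^2$ and $b(b-1)^2(b^3+b^2+2b+1)=0$. The cubic has a root
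$b\in(-0.57,-0.56)$, at which the eigenvalues
$1+2b^2\cos(2\pi j/5)+2b\cos(4\pi j/5)$ all exceed $0.1$. This model on five
variables is therefore disconnected. On four variables, by contrast, the only
representable relation without free pairs is complete independence
\cite[Table~A.1]{DX10}, so an isolated identity matrix is the entire model.

Some questions are not settled here. We give no list of the smooth models for
$m=5$, and we do not classify the singularities that occur at the identity
matrix itself. Theorem~\ref{thm:complexity} identifies
Question~\ref{q:smooth} with the general smoothness problem, but it does not
assert that this problem lies in $\forall\RR$. Finally, we do not know whether
the additional smooth pieces in Theorem~\ref{thm:repr} can be avoided for
every reducible $S$.

\end{document}
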